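\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[algoruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ap}{\mathfrak{P}}
\newcommand{\parikh}{\mathsf{Parikh}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\unit}[1]{\llbracket #1\rrbracket}
\newcommand{\rd}[1]{\lceil #1\rceil_k}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }

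\begin{document}

\title[Decidability for Asynchronous Programs by Rounding]{General Decidability for Asynchronous Programs:\\ A Short Proof by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asynchronous programs store procedure calls in an unordered buffer and execute them one at a time. Majumdar, Thinniyam, and Zetzsche proved that, when the procedures are described by languages from an effective full trio, safety and termination are decidable exactly when the trio has decidable emptiness. Their proof passes through subword closures, a translation to Petri nets, and decision procedures for Petri nets. We give a short proof that uses none of these. Rounding every number above a threshold to infinity turns the program into a finite weighted graph, and Dickson's lemma shows that this graph answers both questions correctly once the threshold is large. The same graph yields their characterization of decidable boundedness.
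\end{abstract}

\maketitle

\section{Introduction}

An \emph{asynchronous program} consists of a finite shared memory and finitely many procedures, called \emph{handlers}. Calls to handlers wait in an unordered \emph{task buffer}. In each step, one call is taken from the buffer and runs to completion, during which it may update the memory and post further calls. The possible sequences of posts form a language. This language is context-free if the handlers are recursive, and can be much more complicated if they use higher-order functions.

Majumdar, Thinniyam, and Zetzsche determined for which handler languages such programs can be verified. Their main theorem~\cite[Theorem~4.2]{MTZ22} says that, over an effective full trio $\cC$, each of safety and termination is decidable if and only if $\cC$ has decidable emptiness. A companion result~\cite[Theorem~4.3]{MTZ22} relates boundedness to finiteness in the same way.

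\para{State of the art}
For recursive handlers, safety was shown decidable in~\cite{SV06,JM07} and termination in~\cite{CV09}. Ganty and Majumdar~\cite{GM12} treated these and other problems by a translation to Petri nets.

The proof of the general theorem in~\cite{MTZ22} builds on this translation. It shows that the properties in question do not change when each handler language is replaced by its subword closure, which is regular by Haines's theorem~\cite{Hai69}. It then enumerates regular overapproximations of the handlers and passes each to the procedures of~\cite{GM12}. These in turn rely on Petri net coverability~\cite{KM69,Rac78} and, for termination, on a decidable path logic for Petri nets~\cite{Yen92,AH09}.

Termination is the harder half. Safety can also be approached with generic algorithms for well-structured transition systems~\cite{ACJT96,BFM18}. But a handler may post arbitrarily many calls in one step, and for infinitely branching well-structured systems termination is undecidable in general~\cite{GHPR13,BFM18}.

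\para{Contribution}
We replace this chain of reductions by one finite graph. Fix a threshold $k$ and round every number above $k$ to $\omega$, both in the buffer and in what a handler posts. The resulting graph $G_k$ can be computed with emptiness tests. For every $k$, each reachable state occurs in $G_k$, and each infinite run gives a cycle of nonnegative weight. For large $k$, the converses hold as well. The reason is a direct consequence of Dickson's lemma (Lemma~\ref{lem:round}) that applies to an \emph{arbitrary} set of vectors. We apply it to the handler languages and to the reachability sets alike, so neither has to be analysed.

Besides Dickson's lemma, the proof of the main theorem uses only Euler's theorem on closed walks and the decidability of linear inequalities. Boundedness needs K\"onig's lemma in addition. Like the original proof, ours gives no complexity bound. We do not revisit the results of~\cite{MTZ22} on configuration reachability and fairness.

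The ingredients have precedents. Counters that saturate at a threshold were used for the safety of recursive asynchronous programs by Jhala and Majumdar~\cite{JM07}. That such abstractions eventually become exact for coverability is the principle of the Expand, Enlarge and Check algorithm~\cite{GRV06}. Geeraerts, Heu{\ss}ner, Praveen, and Raskin~\cite{GHPR13} decide termination of Petri nets with $\omega$-arcs by looking for nonnegative cycles in a Karp--Miller tree, and detecting such cycles by linear programming is classical~\cite{KS88}. From~\cite{MTZ22} we keep the parallel search for a proof and a counterexample, and the ideas for the easy implications. Our observation is that rounding makes the cycle test exact for large $k$, even when the handlers are known only through emptiness tests. This removes the need for both the regular approximations and the Petri net algorithms.

\section{Preliminaries}

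\para{Basic Definitions}
Alphabets are finite and nonempty. We view multisets over an alphabet $\Sigma$ as vectors in $\N^\Sigma$, and write $\unit{\sigma}$ for the unit vector of $\sigma\in\Sigma$. The vector $\parikh(w)$ counts the occurrences of each letter in the word $w$. Let $\N_\omega=\N\cup\{\omega\}$, where $\omega$ is larger than every integer and $\omega+z=\omega$ for all $z\in\Z\cup\{\omega\}$. Vectors are added and compared entrywise. For $N\in\N$, the vector $\vx\wedge N$ has entries $\min(\vx(\sigma),N)$.

\emph{Dickson's lemma}~\cite{Dic13} states that every infinite sequence $\vm_0,\vm_1,\ldots$ in $\N^\Sigma$ has positions $i<j$ with $\vm_i\le\vm_j$. In particular, every subset of $\N^\Sigma$ has finitely many minimal elements.

\para{Language Classes and Full Trios}
The languages of a class $\cC$ are given by finite descriptions. The class is an \emph{effective full trio} if it is closed under homomorphisms, inverse homomorphisms, and intersections with regular languages, and a description of the result can be computed in each case.

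\para{Asynchronous Programs}
The model is that of~\cite{MTZ22}.

\begin{defi}
An \emph{asynchronous program} $\ap=(D,\Sigma,(L_c)_{c\in\fC},d_0,\vm_0)$ over $\cC$ has a finite set $D$ of \emph{states}, an alphabet $\Sigma$ of \emph{handlers}, a language $L_c\subseteq\Sigma^*$ from $\cC$ for every \emph{context} $c\in\fC=D\times\Sigma\times D$, and an initial \emph{configuration} $(d_0,\vm_0)\in D\times\N^\Sigma$. Put $P_c=\{\parikh(w)\mid w\in L_c\}$. The \emph{steps} of $\ap$ are
\[
(d,\vm)\xrightarrow{\sigma,\vu}(d',\,\vm-\unit{\sigma}+\vu)
\qquad\text{for } \vm(\sigma)\ge 1 \text{ and } \vu\in P_{d\sigma d'}.
\]
\end{defi}

\section{Decision Problems and Rounding}

\para{Runs}
A \emph{run} is a finite or infinite sequence of consecutive steps starting in $(d_0,\vm_0)$. A configuration is \emph{reachable} if it occurs in a run. Let $R_d$ be the set of all $\vm$ such that $(d,\vm)$ is reachable.

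\begin{defi}
Given $\ap$ and $d\in D$, the \textbf{Safety} problem is to decide whether $d$ is \emph{reachable}, that is, whether $R_d\neq\emptyset$. Given $\ap$, the \textbf{Termination} problem is to decide whether $\ap$ has no infinite run, and the \textbf{Boundedness} problem is to decide whether the size of the buffer is bounded, that is, whether every $R_d$ is finite.
\end{defi}

A finite run with configurations $(d_0,\vm_0),\ldots,(d_j,\vm_j)$ is \emph{self-covering} if $d_i=d_j$ and $\vm_i\le\vm_j$ for some $i<j$. As usual, $\ap$ has an infinite run if and only if it has a self-covering run. Indeed, an infinite run visits some state infinitely often, so it has a self-covering prefix by Dickson's lemma. Conversely, additional pending calls never disable a step, so the steps between $i$ and $j$ can be repeated forever.

\para{The rounded graph}
For $k\in\N$ and $\vx\in\N_\omega^\Sigma$, let $\rd{\vx}$ be obtained from $\vx$ by replacing every entry greater than $k$ with $\omega$. For a set $X$, let $\rd{X}=\{\rd{\vx}\mid\vx\in X\}$.

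\begin{defi}
The finite graph $G_k$ consists of all nodes and edges that can be reached from the \emph{root} $(d_0,\rd{\vm_0})$ using edges
\[
(d,\vx)\xrightarrow{\sigma,\vv}(d',\,\rd{\vx-\unit{\sigma}+\vv})
\qquad\text{for } \vx(\sigma)\ge 1 \text{ and } \vv\in \rd{P_{d\sigma d'}}.
\]
Such an edge has \emph{weight} $\vv-\unit{\sigma}\in(\Z\cup\{\omega\})^\Sigma$. A \emph{cycle} is a nonempty closed walk; it may repeat nodes and edges. It is \emph{nonnegative} if its weight, the sum of the weights along it, is at least $\mathbf 0$.
\end{defi}

To see why weights are needed, consider a program whose initial call posts any number of calls to a handler $\mathtt a$, which itself posts nothing. This program terminates. Every $G_k$ has a loop at a node with $\omega$ calls to $\mathtt a$, but this loop has weight $-\unit{\mathtt a}$.

\begin{prop}\label{prop:exact}
Let $\ap$ be an asynchronous program, with arbitrary languages $L_c$.
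\begin{enumerate}[(1)]
\item For every $k$: each reachable state occurs in a node of $G_k$, and if $\ap$ has an infinite run, then $G_k$ has a nonnegative cycle.
\item For all sufficiently large $k$: each state occurring in a node of $G_k$ is reachable, and if $G_k$ has a nonnegative cycle, then $\ap$ has an infinite run.
\end{enumerate}
\end{prop}

The proof needs one lemma. For $X\subseteq\N^\Sigma$, define
\[
\Lim(X)=\{\vx\in\N_\omega^\Sigma\mid \text{for every } N\in\N \text{ there is } \vm\in X \text{ with } \vm\ge\vx\wedge N\}.
\]
Note that $X\subseteq\Lim(X)$ and $\Lim(\emptyset)=\emptyset$.

\begin{lem}\label{lem:round}
Let $X\subseteq\N^\Sigma$. For all sufficiently large $k$, we have $\rd{\Lim(X)}\subseteq\Lim(X)$.
\end{lem}

\begin{proof}
Let $B$ be the set of vectors in $\N^\Sigma$ that lie below no element of $X$. Then $\vx\in\Lim(X)$ if and only if no minimal element $\vb$ of $B$ satisfies $\vb\le\vx$. There are finitely many such $\vb$. If none of their entries exceeds $k$, then $\vb\le\vx$ is equivalent to $\vb\le\rd{\vx}$ for each of them.
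\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
(1) Take a run with configurations $(d_i,\vm_i)$ and labels $(\sigma_i,\vu_i)$. Rounding never decreases a vector. So, by induction, the labels $(\sigma_i,\rd{\vu_i})$ define a walk from the root of $G_k$ through nodes
\begin{equation}\label{eq:dominate}
(d_i,\vx_i)\quad\text{with}\quad\vx_i\ge\vm_i .
\end{equation}
This proves the first claim. If the run is infinite, the walk is at one and the same node at infinitely many positions. Among these, Dickson's lemma gives $i<j$ with $\vm_i\le\vm_j$. The walk from $i$ to $j$ is a cycle of weight at least $\vm_j-\vm_i\ge\mathbf 0$.

\smallskip
(2) Let $k$ be so large that Lemma~\ref{lem:round} applies to each of the finitely many sets $P_c$ and $R_d$. Then $\rd{P_c}\subseteq\Lim(P_c)$ for every $c$. We claim that
\begin{equation}\label{eq:nodes}
\vx\in\Lim(R_d)\quad\text{for every node $(d,\vx)$ of $G_k$.}
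\end{equation}
For the root, this follows from $\vm_0\in R_{d_0}$ and the lemma. Suppose it holds for $(d,\vx)$, and consider an edge with label $(\sigma,\vv)$ from this node to one with state $d'$. Given $N$, choose $\vm\in R_d$ with $\vm\ge\vx\wedge(N+1)$ and $\vu\in P_{d\sigma d'}$ with $\vu\ge\vv\wedge N$. Then $\vm(\sigma)\ge1$, so $R_{d'}$ contains the vector
\[
\vm-\unit{\sigma}+\vu\ \ge\ (\vx-\unit{\sigma}+\vv)\wedge N .
\]
Hence $\vx-\unit{\sigma}+\vv$ lies in $\Lim(R_{d'})$, and by the lemma so does its rounding. This proves~\eqref{eq:nodes}. In particular, every state occurring in $G_k$ is reachable.

Now consider a nonnegative cycle
\[
(e_0,\vx_0)\xrightarrow{\sigma_1,\vv_1}(e_1,\vx_1)\xrightarrow{\sigma_2,\vv_2}\cdots\xrightarrow{\sigma_\ell,\vv_\ell}(e_\ell,\vx_\ell)=(e_0,\vx_0).
\]
Let $N=\max(k,\ell)$. Choose $\vn_0\in R_{e_0}$ with $\vn_0\ge\vx_0\wedge N$, and $\vu_i\in P_{e_{i-1}\sigma_ie_i}$ with $\vu_i\ge\vv_i\wedge N$. Thus each finite entry is replaced by a number at least as large, and each $\omega$ by a number at least $\ell$. Put $\vn_i=\vn_{i-1}-\unit{\sigma_i}+\vu_i$ for $1\le i\le\ell$. For each $\tau\in\Sigma$, we check two properties.
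\begin{itemize}
\item \emph{If $\sigma_i=\tau$, then $\vn_{i-1}(\tau)\ge1$.} If $\vx_0(\tau)=\omega$, then $\vn_{i-1}(\tau)\ge\ell-(i-1)\ge1$. Otherwise, since no edge removes an $\omega$ and the cycle returns to $\vx_0$, all $\vx_j(\tau)$ and $\vv_j(\tau)$ are finite. So this coordinate is never rounded along the cycle, and $\vn_{i-1}(\tau)\ge\vx_{i-1}(\tau)\ge1$.
\item \emph{We have $\vn_\ell(\tau)\ge\vn_0(\tau)$.} If $\vv_i(\tau)=\omega$ for some $i$, then $\vu_i$ adds at least $\ell$ calls to $\tau$, while at most $\ell$ are removed in total. Otherwise, $\vn_\ell(\tau)-\vn_0(\tau)$ is at least the $\tau$-entry of the weight of the cycle, which is nonnegative.
\end{itemize}
By the first property, $(e_0,\vn_0),\ldots,(e_\ell,\vn_\ell)$ are connected by steps of $\ap$. By the second, appending these steps to a run that reaches $(e_0,\vn_0)$ gives a self-covering run.
\end{proof}

\section{General Decidability Results}

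To turn Proposition~\ref{prop:exact} into an algorithm, we need the following standard fact (compare~\cite{KS88}). We include its proof.

\begin{lem}\label{lem:cycle}
It is decidable whether a given finite directed multigraph with edge weights $\vw_e\in(\Z\cup\{\omega\})^\Sigma$ has a nonnegative cycle.
\end{lem}

\begin{proof}
Try each nonempty, weakly connected set $F$ of edges as the set of edges used. By Euler's theorem, integers $n_e\ge1$ ($e\in F$) are the multiplicities of a cycle if and only if, at every node, the incoming and the outgoing $n_e$ have the same sum. This cycle is nonnegative if and only if $\sum_{e\in F}n_e\vw_e(\tau)\ge0$ for each $\tau$ such that all $\vw_e(\tau)$ with $e\in F$ are finite. These conditions are linear, and a rational solution becomes an integer solution after multiplication by a common denominator. Rational solvability is decidable, for example by Fourier--Motzkin elimination~\cite[Section~12.2]{Sch86}.
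\end{proof}

\subsection{Safety and termination}
We can now prove the main theorem.

\begin{thm}[{\cite[Theorem~4.2]{MTZ22}}]\label{thm:main}
For every effective full trio $\cC$, these statements are equivalent:
\begin{enumerate}[(i)]
\item Asynchronous programs over $\cC$ have a decidable safety problem.
\item Asynchronous programs over $\cC$ have a decidable termination problem.
\item The class $\cC$ has a decidable emptiness problem.
\end{enumerate}
\end{thm}

\begin{proof}
One construction gives ``(i)$\Rightarrow$(iii)'' and ``(ii)$\Rightarrow$(iii)''. Given $K\subseteq\Gamma^*$ from $\cC$, let $h\colon\Gamma^*\to\{\sigma\}^*$ and $g\colon\{\sigma\}^*\to\{\sigma\}^*$ be the homomorphisms that erase every letter. The language $K^\sharp=g^{-1}(h(K))$ is effectively in $\cC$. It is empty if $K$ is empty, and equals $\{\sigma\}^*$ otherwise. Take $D=\{d_0,d_1\}$, $\Sigma=\{\sigma\}$, $\vm_0=\unit{\sigma}$, and $L_c=K^\sharp$ for every context $c$. If $K$ is empty, this program has no steps. Otherwise, it reaches $d_1$ and has an infinite run.

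For ``(iii)$\Rightarrow$(ii)'', note that (iii) lets us decide whether $L_c$ meets a given regular language. The words $w$ with $\rd{\parikh(w)}=\vv$ are recognized by an automaton that counts each letter up to $k+1$. Trying all $\vv\in\{0,\ldots,k,\omega\}^\Sigma$, we can therefore compute $\rd{P_c}$, and hence $G_k$. We can also decide whether $\vu\in P_c$, because only finitely many words have Parikh image $\vu$. So we can decide whether a given finite sequence of configurations and labels is a run. Let $\rho_0,\rho_1,\ldots$ be an effective enumeration of all such sequences.

\begin{algorithm}[t]
\KwIn{An asynchronous program $\ap$ over $\cC$}
\For{$k=0,1,2,\ldots$}{
  \lIf{$G_k$ has no nonnegative cycle}{\Return ``terminating''}
  \lIf{$\rho_k$ is a self-covering run}{\Return ``not terminating''}
}
\caption{Deciding Termination by Rounding}\label{alg}
\end{algorithm}

By these remarks and Lemma~\ref{lem:cycle}, both tests of Algorithm~\ref{alg} are effective. The first answer is correct by Proposition~\ref{prop:exact}(1), and the second because a self-covering run extends to an infinite run. If $\ap$ terminates, the first test succeeds for large $k$ by Proposition~\ref{prop:exact}(2). If it does not, some $\rho_k$ is a self-covering run. So the algorithm always halts.

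For ``(iii)$\Rightarrow$(i)'', let $d$ be the given state and use the same loop. Answer ``unreachable'' if $d$ does not occur in $G_k$, and ``reachable'' if $\rho_k$ is a run ending in state $d$. Again, Proposition~\ref{prop:exact}(1) gives correctness. If $d$ is unreachable, the loop halts by Proposition~\ref{prop:exact}(2), and otherwise it finds a run to $d$.
\end{proof}

\subsection{Boundedness}
The graphs $G_k$ also give the companion result.

\begin{thm}[{\cite[Theorem~4.3]{MTZ22}}]
For every effective full trio $\cC$, these statements are equivalent:
\begin{enumerate}[(i)]
\item Asynchronous programs over $\cC$ have a decidable boundedness problem.
\item The class $\cC$ has a decidable finiteness problem.
\end{enumerate}
\end{thm}

\begin{proof}
For ``(i)$\Rightarrow$(ii)'', let $K\subseteq\Sigma^*$ be from $\cC$ and pick $\sigma\in\Sigma$. Take $D=\{d_0,d_1\}$, $\vm_0=\unit{\sigma}$, $L_{d_0\sigma d_1}=K$, and all other languages empty. This program is bounded if and only if $K$ is finite.

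Now assume (ii). Since $K$ is empty if and only if $K^\sharp$ is finite, emptiness is decidable. As above, we can then compute $G_k$ and recognize finite runs. It suffices to show that boundedness and unboundedness are both semi-decidable.

The program $\ap$ is bounded if and only if, for some $k$, no node of $G_k$ contains $\omega$. The ``if'' direction follows from~\eqref{eq:dominate}. Conversely, let $k$ bound all entries of all reachable configurations. In a step from a reachable $(d,\vm)$, the entries of $\vm-\unit{\sigma}+\vu$, and hence those of $\vu$, are at most $k$. By induction from the root, nothing is rounded in $G_k$, and all its nodes are reachable configurations.

For unboundedness, we follow Karp and Miller~\cite{KM69}. We claim that $\ap$ is unbounded if and only if some finite run, with configurations $(d_0,\vm_0),\ldots,(d_j,\vm_j)$, has one of the following decidable properties:
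\begin{enumerate}[(a)]
\item $\vm_j(\sigma)\ge1$ and $L_{d_j\sigma d'}$ is infinite, for some $\sigma$ and $d'$;
\item $d_i=d_j$, $\vm_i\le\vm_j$, and $\vm_i\ne\vm_j$, for some $i<j$.
\end{enumerate}
In case (a), the next step can post arbitrarily many calls. In case (b), repeating the steps between $i$ and $j$ makes the buffer arbitrarily large. Conversely, suppose that $\ap$ is unbounded and no run satisfies (a). Then the finite runs without repeated configurations form an infinite, finitely branching tree. K\"onig's lemma gives an infinite run of pairwise distinct configurations, and by Dickson's lemma one of its prefixes satisfies (b).
\end{proof}

\end{document}
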